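\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}

\title{THRESHOLD AND ABSOLUTE CONSENSUS\\ IN THE MULTIDIMENSIONAL CONSENSUS MODEL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jacobmeier's version of the Deffuant model has $N$ agents, $S$ subjects and $O$ discrete opinions per subject. His simulations mostly ended without absolute consensus when $S>1$. We prove that for many subjects the dynamics does reach it, and we find the threshold. If $S\gg\ln N$, the transition is sharp at the tolerance $\eps_c=(O^2-1)/(3O^2)$, independently of the connected network. Below $\eps_c$ no opinion changes, and above it all agents come to agree. On the Barab\'asi-Albert network, $N$ and $S$ may grow at any ratio. Then one cluster takes almost all agents for $\eps>\eps_c$, and all agents for $\eps>\lfloor O/2\rfloor/O$. In the latter range the minor clusters are due to the stop criterion. A run stopped after $n$ quiet iterations leaves at most $C(S/n)\ln S$ agents in them, however large $N$ is.

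\medskip\noindent{\it Keywords}: Opinion Dynamics; Deffuant Model; Consensus Threshold; Scale-Free Networks.
\end{abstract}

\section{Introduction}

``The dog did nothing in the night-time.'' ``That was the curious incident,'' remarked Sherlock Holmes.\\
Silver Blaze; Arthur Conan Doyle, 1892

\medskip
A simulation of opinions is usually ended when nothing has happened for a while. Whether nothing more \emph{can} happen is a different question, and we answer it here for one model.

In the model of Deffuant et al.\ \cite{DNAW}, two agents move towards each other if their opinions are close enough. Stauffer et al.\ \cite{SSS} simulated it with discrete opinions on a directed Barab\'asi-Albert network \cite{BA}. Jacobmeier \cite{J} gave each agent several subjects, one of which is discussed at each meeting. He observed a fast transition between two tolerances $\eps_1$ and $\eps_2$. Above it he found no absolute consensus for $S>1$. Typically a second cluster remained, of size proportional to $S$, and for $N\le S$ there were up to $N$ clusters.

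Rigorous results exist for related models. For one continuous opinion the threshold on the line is $1/2$ \cite{L,H}, a value which simulations suggest for other networks too \cite{F}. On higher-dimensional lattices a form of consensus is proved above $3/4$ \cite{HH}. Opinion vectors on the line are treated in \cite{Hi,LS}, and convergence for a model with one topic per meeting in \cite{LLC}. The closest result is by Lanchier and Li \cite{LL}, for continuous vectors that are updated in all subjects at once, on any finite connected network. For uniform opinions in $[0,1]^S$ and the bound $\eps S$ on the sum of differences, they obtain consensus with probability at least $1-1/(4\eps-2)$, where $\eps>1/2$. This is void for $\eps\le3/4$, and it does not improve as $N$ or $S$ grows.

The present paper treats Jacobmeier's own rules, including the rounding and the fixed order of the agents. For his value $O=10$ it gives the exact threshold $0.33$ when $S\gg\ln N$ (Theorem~\ref{t1}). For all large $N$ and $S$ it gives a dominant cluster above $0.33$ and absolute consensus above $0.5$, with probability tending to one (Theorem~\ref{t2}). It also bounds the minor clusters that a stopped run leaves behind (Theorem~\ref{t3}). We know of no earlier rigorous threshold for this model.

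\section{Model}

\subsection{Network assembly}

There are $N\ge2$ agents. Each owns at least one and at most $m$ \emph{connections}, which lead to its possible partners. Loops and repeated connections are allowed. Degrees, paths and connectedness ignore the direction. Theorem~\ref{t1} needs only a connected network. The later theorems use two properties, with constants $\alpha,\Lambda>0$:
\begin{itemize}
\item[(A)] Every set of $s\le N/2$ agents has at least $\alpha s$ connections to the rest.
\item[(B)] $\sum_i(\deg i)^{3/2}\le\Lambda N$.
\end{itemize}
Call a connection \emph{$K$-light} if both ends have degree at most $K$. By (B), at most $\Lambda N/\sqrt K$ connections are not $K$-light.

We take the Barab\'asi-Albert network in the form of \cite{MPS}. It starts from a loop, where \cite{J} starts from a complete core. Each new agent adds $m$ connections one at a time, and each of them ends at an agent chosen in proportion to its current degree. Mihail, Papadimitriou and Saberi \cite{MPS} proved that for every $m\ge2$ there is an $\alpha>0$ such that (A) holds with probability tending to one; see also \cite{MRSS}.

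For (B), suppose that agent $j$ has placed its connections and has degree $s$, and that $t$ connections exist. The next one ends at $j$ with probability at most $s/(2t-1)$. So the mean of $s(s+1)$ grows by a factor of at most $(2t+1)/(2t-1)$, which gives $\E(\deg j)^2\le4m(2m+1)N/j$ at the end. By Jensen's inequality the sum in (B) has mean at most a constant times $N$. Hence (B) holds with probability as close to one as we wish if $\Lambda$ is large.

\subsection{Communication}

Agent $i$ has an opinion $x_i^k\in\{1,\dots,O\}$ on each subject $k=1,\dots,S$. Initially these are independent and uniform. We write $\|\cdot\|$ for the sum of the absolute values of all components. A connection between $i$ and $j$ is \emph{open} if its distance $\|x_i-x_j\|$ is at most $\Delta=OS\eps$, and \emph{closed} otherwise.

In one \emph{iteration} the agents take one \emph{step} each, in the order $1,\dots,N$. The active agent picks one of its connections and one subject, both uniformly. If the connection is closed, the talk is refused.

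\subsubsection{Rules for a talk}

On an open connection, let $u$ and $v$ be the two opinions on the chosen subject.
\begin{itemize}
\item If $u=v$, nothing changes.
\item If $|u-v|=1$, a fair coin names one of the two agents, and the other takes that agent's opinion. This is an \emph{adoption}.
\item If $|u-v|\ge2$, the opinions become $u-d$ and $v+d$, where $d$ is the integer nearest to $(u-v)/\sqrt{10}$. This is a \emph{compromise}.
\end{itemize}
A \emph{change} is an adoption or a compromise. The \emph{free process} is the same model with all connections always open.

\subsection{Parameters}

We fix $O\ge3$, $m$ and $\eps$, and put
\[
c=\frac{O+1}2,\qquad r=\Big\lfloor\frac O2\Big\rfloor,\qquad
\kappa=\frac{O^2-1}{3O},\qquad \eps_c=\frac\kappa O .
\]
Here $\kappa$ is the mean difference of two independent initial opinions. The \emph{stop criterion} of \cite{J} ends a run after $n$ consecutive iterations without a change. We apply it only where this is stated.

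\subsection{Methods of evaluation}

\begin{itemize}
\item[a)] {\bf Cluster.} A cluster consists of all agents with a given opinion vector. We write $q$ for the number of agents outside a largest cluster. \emph{Absolute consensus} means $q=0$.
\item[b)] {\bf Final state.} Let $b$ be the number of open connections whose ends have different vectors. A state is \emph{final} if $b=0$. By Lemma~\ref{count} below, a final state is reached with probability one.
\item[c)] {\bf Inequalities.} A sum of $s$ independent variables in $[0,a]$ deviates from its mean by $t$ or more, in a given direction, with probability at most $\exp(-2t^2/(sa^2))$ \cite{Ho}. A martingale with $s$ increments of modulus at most $a$ rises by $t$ or more with probability at most $\exp(-t^2/(2sa^2))$ \cite{Az}. Two decreasing events of independent variables are nonnegatively correlated \cite{Ha}.
\end{itemize}

\section{Transition}

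\subsection{Description}

\begin{theorem}\label{t1}
Let the network be connected, and put $\gamma=O|\eps-\eps_c|/(O-1)$.
\begin{itemize}
\item[(a)] If $\eps<\eps_c$, then with probability at least $1-N^2e^{-2S\gamma^2}$ no opinion ever changes and there are $N$ clusters.
\item[(b)] If $\eps>\eps_c$, then absolute consensus is reached with probability at least
\[
1-2\sqrt m\,O^2(NS)^{3/2}e^{-S\gamma^2}.
\]
\end{itemize}
\end{theorem}

So for $S/\ln N\to\infty$ the interval from $\eps_1$ to $\eps_2$ shrinks to the point $\eps_c$. As an example take $O=10$, $m=3$, $N=S=1000$ and $\eps=1/2$. Then absolute consensus fails with probability below $2\cdot10^{-4}$. At this ratio $N/S=1$ the stopped simulations of \cite{J} show the greatest fragmentation.

\subsection{Analysis}

\subsubsection{One talk}

For each value of the coin, regard a talk as a map $\Phi$ on pairs of integers.

\begin{lemma}\label{talk}
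\begin{itemize}
\item[(a)] Both components of $\Phi$ are nondecreasing in both arguments. The map commutes with $(u,v)\mapsto(u+1,v+1)$ and with $(u,v)\mapsto(-u,-v)$. The new opinions lie between $u$ and $v$, and together they move by at most $|u-v|$.
\item[(b)] An adoption preserves the mean of $\psi(u)+\psi(v)$ for every function $\psi$. A compromise preserves $u+v$, does not increase $\psi(u)+\psi(v)$ for convex $\psi$, and lowers $u^2+v^2$ by at least $2$.
\item[(c)] With a common coin, $\E\|\Phi(w)-\Phi(w')\|\le\|w-w'\|$ for all pairs $w,w'$.
\end{itemize}
\end{lemma}

\begin{proof}
The two symmetries are clear. For $z=u-v\ge2$ we have $1\le d\le z/2$, and $u^2+v^2$ falls by $2d(z-d)$. This gives (b) and the last sentence of (a).

For $z=-2,\dots,2$ the two components of $\Phi(z,0)$ are equal. Depending on the coin they are $-1,-1,0,1,1$ or $-1,0,0,0,1$. Outside this range $d$ grows by $0$ or $1$ when $z$ grows by $1$. So raising $u$ by $1$ raises each component by $0$ or $1$. By the shift symmetry the same holds for $v$.

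For (c) we use the argument of Crandall and Tartar \cite{CT}. Let $w^+$ and $w^-$ be the componentwise maximum and minimum of $w$ and $w'$. By monotonicity, $\|\Phi(w)-\Phi(w')\|$ is at most the sum of the components of $\Phi(w^+)-\Phi(w^-)$. By (b) that sum has mean $\|w-w'\|$.
\end{proof}

\subsubsection{Number of changes}

For $y\in\{1,\dots,O\}^S$ let $Z_y=\sum_{i,k}(x_i^k-y^k)^2$, and let $Z=\min_yZ_y$.

\begin{lemma}\label{count}
For any tolerance and any $z\ge0$, the mean number of changes made from states with $Z\le z$ is at most $(z+O^2)^2$. The mean number of steps until a final state is at most $A=mO^4(NS)^3$.
\end{lemma}

\begin{proof}
Put $w=z+O^2$ and $\varphi(s)=w^2-(\max\{w-s,0\})^2$. On $s\ge0$ this function is concave and nondecreasing, with values in $[0,w^2]$. Before a change, choose $y$ with $Z_y=Z$. An adoption alters $Z_y$ by $\pm j$ with equal probability, where $j$ is odd and $1\le j\le2O$. A compromise lowers $Z_y$ by at least $2$. In both cases the mean of $\varphi(Z_y)$ does not rise, and it falls by at least $1$ if $Z\le z$. After the change, $Z\le Z_y$. So $\varphi(Z)$ plus the number of changes in question is a supermartingale, which proves the first claim.

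We always have $Z\le NSO^2/4$, so the mean number of all changes is at most $(NSO^2)^2$. An iteration that starts in a state with $b>0$ contains a change with probability at least $1/(mS)$. Hence the mean number of such iterations is at most $mS(NSO^2)^2$, and each has $N$ steps.
\end{proof}

\subsubsection{Distances}

A talk with a third agent can pull two neighbours apart. The next lemma shows that on average they never get further apart than at the start. For weighted means of symmetric log-concave variables, an inequality like (\ref{peak}) is due to Proschan \cite{P}. Our dynamics is nonlinear, and we average over a circle instead, in the spirit of Katona \cite{K}.

\begin{lemma}\label{dist}
Fix a finite sequence of talks, with their pairs, subjects and coins. Apply it to the random initial opinions, ignoring the tolerance. Then $\E|x_i^k-x_j^k|\le\kappa$ for all $i,j,k$.
\end{lemma}

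\begin{proof}
We have $x_i^k=F(U)$, where $U$ lists the $N$ initial opinions on subject $k$. By Lemma~\ref{talk}(a), $F$ is nondecreasing and odd, and it rises by $1$ if all its arguments do. Therefore $F$ alters by at most $1$ if each argument alters by at most $1$. Also, replacing each argument $u$ by $O+1-u$ replaces $F$ by $O+1-F$.

Let $h$ take the values $1,2,\dots,O,O,\dots,2,1$ around the circle $\mathbb Z_{2O}$. With independent uniform $\theta_1,\dots,\theta_N\in\mathbb Z_{2O}$, put
\[
f(\theta)=F\big(h(\theta+\theta_1),\dots,h(\theta+\theta_N)\big).
\]
Each $f(\theta)$ has the law of $F(U)$. Moreover $|f(\theta+1)-f(\theta)|\le1$ and $f(\theta+O)=O+1-f(\theta)$.

Let $a\le O/2$ be a positive integer. If $f\le a$ at some point, then $f\ge O+1-a$ at the opposite point. On each of the two arcs between them, $f$ takes all $O-2a$ intermediate values. So at most $4a$ points have $f\le a$ or $f\ge O+1-a$, and exactly half of these have $f\le a$. Averaging over the circle gives
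\begin{equation}\label{peak}
p_a:=\Prob(x_i^k\le a)\le a/O\qquad(a\le O/2).
\end{equation}
By symmetry $p_{O-a}=1-p_a$. The same holds for $p'_a=\Prob(x_j^k\le a)$. Thus $(p_a-\frac12)(p'_a-\frac12)\ge(\frac aO-\frac12)^2$ for $1\le a<O$. The events $x_i^k\le a$ and $x_j^k\le a$ are both decreasing in $U$, so Harris' inequality gives
\begin{align*}
\E|x_i^k-x_j^k|&\le\sum_{a=1}^{O-1}(p_a+p'_a-2p_ap'_a)
=\sum_{a=1}^{O-1}\Big[\tfrac12-2(p_a-\tfrac12)(p'_a-\tfrac12)\Big]\\
&\le\sum_{a=1}^{O-1}\frac{2a(O-a)}{O^2}=\kappa.\qedhere
\end{align*}
\end{proof}

\subsubsection{Proof of Theorem \ref{t1}}

(a) By Hoeffding's inequality, two given agents start within distance $\Delta$ with probability at most $e^{-2S\gamma^2}$. Sum over all pairs.

(b) Run the model and the free process with the same initial opinions, connections, subjects and coins. They coincide until the free process makes a talk at a distance above $\Delta$. Given all connections, subjects and coins, the $S$ subjects of the free process are independent. By Lemma~\ref{dist} and Hoeffding's inequality, a given step has a distance above $\Delta$ with probability at most $e^{-2S\gamma^2}$.

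Since the network is connected, every final state of the free process is an absolute consensus. By Lemma~\ref{count}, the model therefore fails to reach absolute consensus with probability at most $Me^{-2S\gamma^2}+A/(M+1)$, for any integer $M\ge0$. Take $M=\lfloor\sqrt A\,e^{S\gamma^2}\rfloor$. \qed

\section{Absolute Consensus}

If $N$ is exponentially large in $S$, closed connections occur from the start, and Theorem~\ref{t1} no longer helps. From now on the network satisfies (A) and (B). The phrase \emph{with high probability} means that the probability tends to one as $\min(N,S)\to\infty$, uniformly over such networks. No relation between $N$ and $S$ is assumed. In particular, a fixed large $S$ gives a probability close to one for all large $N$.

\subsection{Remaining clusters}

\begin{theorem}\label{t2}
\begin{itemize}
\item[(a)] If $\eps>\eps_c$ and $\eta>0$, then with high probability the final state has a cluster of at least $(1-\eta)N$ agents.
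\item[(b)] If $\eps>r/O$, then with high probability the final state is an absolute consensus.
\end{itemize}
\end{theorem}

By Theorem~\ref{t1}(a), the value $\eps_c$ in (a) cannot be lowered. It is the exact threshold above which a dominant cluster forms for all large $N$ and $S$.

\subsection{Occupants of the minor clusters}

\begin{theorem}\label{t3}
Let $\eps>r/O$. There is a constant $C=C(O,m,\eps,\alpha)$ such that, for any $n=n(N,S)\ge1$, the stop criterion ends the run with high probability in a state with
\[
q\le C\,\frac Sn\,\ln S .
\]
In particular, for $n>CS\ln S$ it ends in absolute consensus with high probability.
\end{theorem}

Since $C$ does not depend on $\Lambda$, both theorems hold on the Barab\'asi-Albert network for every $m\ge2$.

\subsection{Explanation}

Assume $\eps>\eps_c$, and call $S$ iterations a \emph{round}. We show that few connections close during any fixed number of rounds. This gives the opinions time to gather at the centre, after which few connections can close again.

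\subsubsection{Few connections close}

Lemma~\ref{dist} concerns talks fixed in advance, whereas the real talks depend on the opinions. We overcome this by counting the possible patterns of refusals. Recorded coarsely in time, they are too few to produce a deviation of order $NS$.

\begin{lemma}\label{open}
Fix an integer $T$ and $\zeta>0$. With high probability, in each iteration of the first $T$ rounds all but $\zeta N$ connections are open throughout.
\end{lemma}

\begin{proof}
Choose $K$ with $\Lambda/\sqrt K\le\zeta/2$, and put $g=(\eps O-\kappa)/2$. Within one iteration the distance of a $K$-light connection alters by at most $2KO$, which is below $gS$ for large $S$. So it suffices to show that, at all times in the first $T$ rounds, at most $\zeta N/2$ of the $K$-light connections have a distance above $(\kappa+g)S$.

\emph{Cards.} Cover the first $T$ rounds by $J=\lceil TS/L\rceil$ blocks of $L=\lceil\sqrt S\rceil$ iterations. For each connection and block prepare a pile of $L$ cards, showing independent uniform subjects. When a connection is chosen and is open, the next card of its current pile determines the subject. This gives the same law of the opinions. There are at most $m(T+1)NS$ cards.

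A card \emph{clashes} if another card of the same block shows the same subject and belongs to a connection sharing an agent with its own. A card of a $K'$-light connection clashes with probability at most $2K'L/S$. Taking $K'=S^{1/3}$, we see that the number $R$ of clashing cards satisfies
\begin{equation}\label{clash}
\E R\le(T+1)NS\big(\Lambda/\sqrt{K'}+2mK'L/S\big)=o(NS).
\end{equation}
Now condition on all cards and on all choices of connections. Only the initial opinions and the coins remain random.

\emph{A forecast.} Fix a set $B$ of $K$-light connections, and let $H(x)$ be the sum of their distances in the state $x$. Fix an order of all cards in which earlier blocks come first. For a set $W$ of cards, let $V(x,W)$ be the mean of $H$ after the talks of $W$ have been applied to $x$ in this order, with fresh coins and ignoring the tolerance. By Lemma~\ref{talk}(c),
\begin{equation}\label{lip}
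|V(x,W)-V(x',W)|\le K\|x-x'\| .
\end{equation}
This holds for any order of the cards. One talk moves the state by at most $O$. So deleting a card alters the forecast by at most $KO$, and moving a card to another position alters it by at most $2KO$.

\emph{One plan.} A \emph{plan} $W_0$ consists of an initial part of each pile. Fix one. Let $w_1,w_2,\dots$ be the cards that the real process draws, let $X_s$ be its state after $s$ cards, and put $W_s=W_0\setminus\{w_1,\dots,w_s\}$. Continue as long as $w_{s+1}$ exists, lies in $W_s$, and belongs to the earliest block present in $W_s$. Let $\sigma$ be the first $s$ for which this fails. The card $w_{s+1}$ is determined by $X_0$ and the first $s$ coins, so $\sigma$ is a stopping time.

For $s<\sigma$, the conditional mean of $V(X_{s+1},W_{s+1})$ is the forecast for $X_s$ and $W_s$ with $w_{s+1}$ moved to the front. If $w_{s+1}$ does not clash, it commutes with all the cards it passes, and this mean equals $V(X_s,W_s)$. Otherwise it differs from $V(X_s,W_s)$ by at most $2KO$. By (\ref{lip}), the coin moves $V(X_{s+1},W_{s+1})$ away from its conditional mean by at most $KO$.

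Lemma~\ref{dist} gives $\E V(X_0,W_0)\le\kappa S|B|$. Revealing the $NS$ initial opinions one at a time again gives martingale increments of modulus at most $KO$. Put $\theta=g\zeta/4$. By Azuma's inequality,
\begin{equation}\label{plan}
V(X_\sigma,W_\sigma)\le\kappa S|B|+2KOR+\theta NS
\end{equation}
fails with probability at most
\[
\exp\Big(-\frac{\theta^2NS}{2K^2O^2(1+m(T+1))}\Big).
\]

\emph{All plans.} The number of pairs $(B,W_0)$ is at most $2^{mN}(L+1)^{mNJ}=\exp(o(NS))$. So with high probability (\ref{plan}) holds for all of them. By (\ref{clash}) we may also assume $2KOR\le\theta NS$.

Now take any time in the first $T$ rounds. Let $W_0$ be the set of cards drawn so far, and let $B$ be the set of $K$-light connections whose present distance exceeds $(\kappa+g)S$. For this plan $\sigma=|W_0|$ and $W_\sigma$ is empty. So the left side of (\ref{plan}) is the present value of $H$, which is at least $(\kappa+g)S|B|$. Hence $g|B|\le2\theta N$, that is, $|B|\le\zeta N/2$.
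\end{proof}

\subsubsection{The opinions gather at the centre}

Let $I=[\lfloor c\rfloor,\lceil c\rceil]$. For $y\in\mathbb R^S$ put $\rho(y)=\sum_k\operatorname{dist}(y^k,I)$, and let $D=\sum_i\rho(x_i)$. By Lemma~\ref{talk}(b), $D$ is a supermartingale. Convex sums of this kind are also the main tool in \cite{HH,LL}.

Let $\bar x$ be the average opinion vector. Each $\bar x^k$ is a martingale with jumps of at most $1/N$. In $T$ rounds subject $k$ is chosen $TN$ times on average. Hence, in both the model and the free process,
\begin{equation}\label{mean}
\E(\bar x^k-c)^2\le(O^2+T)/N\qquad\text{during the first $T$ rounds.}
\end{equation}

\begin{lemma}\label{centre}
For every $\eta>0$ there is a $T$ such that $\E D\le(\eta+o(1))NS$ after $T$ rounds.
\end{lemma}

\begin{proof}
Couple the model to the free process as in the proof of Theorem~\ref{t1}. By Lemma~\ref{talk}(c), an accepted talk does not increase the mean distance between their states. A refused talk increases it by at most $O$. By Lemma~\ref{open}, which holds for every $\zeta$, the mean number of refusals in $T$ rounds is $o(NS)$. So it suffices to treat one subject of the free process. Denote its opinions by $y_1,\dots,y_N$ and their average by $\bar y$.

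Call the start of a round \emph{spread} if $\sum_i\operatorname{dist}(y_i,I)\ge\eta N$ and $|\bar y-c|\le\eta/4$. In that case we may assume by symmetry that the opinions above $\lceil c\rceil$ exceed it by at least $\eta N/2$ in total. Then the opinions below $\lceil c\rceil$ fall short of it by at least $\eta N/4$ in total. So each of these two groups has at least $\beta N$ agents, where $\beta=\eta/(4O)$.

By (A) and Menger's theorem, the groups are joined by at least $\alpha\beta N$ paths without common connections. At most $\alpha\beta N/4$ of them are longer than $\ell=\lceil4m/(\alpha\beta)\rceil$. Choose $K$ with $\Lambda/\sqrt K\le\alpha\beta/4$. Then at least $\alpha\beta N/2$ paths have length at most $\ell$ and consist of $K$-light connections.

Let $v_0,\dots,v_s$ be such a path, and consider the following event in the coming round. In $s$ different iterations, its connections are chosen with our subject in the order of the path. Each time the coin names the agent nearer to $v_0$. In all their other steps of the round, the agents on or next to the path choose other subjects. For $S\ge\max(\ell,2)$ this event has probability at least
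\[
\binom Ss(2mS)^{-s}\Big(1-\frac1S\Big)^{S(\ell+1)(K+1)}
\ge(2m\ell)^{-\ell}\,4^{-(\ell+1)(K+1)}=:p .
\]
On this event a compromise occurs on the path. Indeed, if none occurs in the first $s-1$ talks, the opinion of $v_0$ is handed on to $v_{s-1}$. It then meets the opinion of $v_s$, which differs from it by at least $2$.

Thus a spread start yields at least $p\alpha\beta N/2$ compromises on average. By Lemma~\ref{talk}(b), applied to $\sum_i(y_i-c)^2$, the mean number of all compromises on the subject is at most $NO^2/8$. So if $T\ge O^2/(4p\alpha\beta\eta)$, one of the first $T$ rounds has a spread start with probability at most $\eta$. At the start of that round, (\ref{mean}) gives
\[
\E\sum_i\operatorname{dist}(y_i,I)\le\big(\eta+O\eta+o(1)\big)N .
\]
This mean does not increase afterwards. Replacing $\eta$ by $\eta/(O+1)$ finishes the proof.
\end{proof}

Call a state \emph{$\zeta$-regular} if at most $\zeta N$ connections are closed and $\rho(\bar x)\le\zeta S$.

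\begin{lemma}\label{reg}
For every $\zeta>0$, with high probability the state is $\zeta$-regular at all times.
\end{lemma}

\begin{proof}
Take a small $\eta>0$, and take $T$ from Lemma~\ref{centre}. In the first $T$ rounds, Lemma~\ref{open} bounds the number of closed connections. By (\ref{mean}) and Doob's inequality, the maximum of $\rho(\bar x)$ over these rounds has mean at most $2S\sqrt{(O^2+T)/N}=o(S)$.

Since $D$ is a nonnegative supermartingale, $D\le\sqrt\eta\,NS$ holds at all later times, except with probability $\sqrt\eta+o(1)$. Then $\rho(\bar x)\le\sqrt\eta\,S$ by convexity. The length $|I|$ is $0$ for odd $O$ and $1$ for even $O$, so $\kappa-|I|\ge1/4$ for all $O\ge3$. A closed connection between $i$ and $j$ satisfies
\[
\kappa S<\|x_i-x_j\|\le|I|S+\rho(x_i)+\rho(x_j).
\]
Hence one of its ends has $\rho>S/8$, and there are at most $8\sqrt\eta\,N$ such agents. For any $K$, at most $(8K\sqrt\eta+\Lambda/\sqrt K)N$ connections are therefore closed. Choose $K$ with $\Lambda/\sqrt K\le\zeta/2$. For all small $\eta$ the later states are then $\zeta$-regular. Finally let $\eta\to0$.
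\end{proof}

\subsubsection{Proof of Theorem \ref{t2}}

At least $\alpha q/2$ connections join different clusters. To see this, apply (A) to the complement of the largest cluster if $q\le N/2$, and to every cluster otherwise. Each such connection is closed or is counted in $b$. So a $\zeta$-regular state satisfies
\begin{equation}\label{cut}
\alpha q/2\le b+\zeta N .
\end{equation}
A final state has $b=0$, and (a) follows from Lemma~\ref{reg} with $\zeta=\alpha\eta/2$.

For (b), note that $r/O\ge1/3>\eps_c$. As in \cite{LL}, we use the fact that an agent near the centre can talk to everybody. Fix $\zeta>0$ with $\zeta\le\alpha/8$ and $\zeta(1+4O/\alpha)\le\eps O-r$. We claim that every $\zeta$-regular state satisfies
\begin{equation}\label{bq}
b\ge\zeta q .
\end{equation}
This is clear if $b\ge\zeta N$. Otherwise (\ref{cut}) gives $q\le4\zeta N/\alpha\le N/2$. The vector $y$ of the largest cluster then satisfies $\|y-\bar x\|\le OSq/N$, so $\rho(y)\le\zeta(1+4O/\alpha)S$. Every opinion is within $r$ of every point of $I$. Hence every opinion vector is within $rS+\rho(y)\le\Delta$ of $y$. All connections leaving the largest cluster are therefore open, and $b\ge\alpha q$ by (A). This proves (\ref{bq}).

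With high probability the final state is $\zeta$-regular, and then (\ref{bq}) gives $q=0$. \qed

\subsubsection{Proof of Theorem \ref{t3}}

Keep this $\zeta$, and let the process run on after the stop. Call the initial state, and each state produced by a change, a \emph{visit}. The run stops at a visit that is followed by at least $nN$ steps without a change. These steps contain $n$ steps of every agent. An agent who owns $b_i$ of the $b$ connections makes a change in its step with probability at least $b_i/(mS)$. So a visit satisfying (\ref{bq}) is followed by such a pause with probability at most $e^{-\lambda q}$, where $\lambda=\zeta n/(mS)$.

A visit satisfying (\ref{bq}) with a given $q\ge1$ is not final, so a change is eventually made from it. It has $Z\le qSO^2$. By Lemma~\ref{count}, the mean number of such visits is at most $4q^2S^2O^4$. Therefore the probability of stopping in a state with (\ref{bq}) and $q>q_0$ is at most
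\begin{equation}\label{stop}
4S^2O^4e^{-\lambda q_0/2}\sum_{q\ge1}q^2e^{-\lambda q/2}
\le C'S^5\exp\Big(-\frac{\zeta nq_0}{2mS}\Big),
\end{equation}
where $C'=C'(O,m,\zeta)$. Here we used that the sum is at most a constant times $\lambda^{-3}$, and that $\lambda\ge\zeta/(mS)$. For $q_0=(12m/\zeta)(S/n)\ln S$ the bound equals $C'/S$. By Lemma~\ref{reg}, with high probability all visits satisfy (\ref{bq}). \qed

\subsection{General remarks}

For $\eps\ge1-1/O$ no connection is ever closed. Lemma~\ref{count} then gives absolute consensus with probability one for all $N$ and $S$, including the value $S=10$ used in \cite{J}. Also $b\ge\alpha q/2$ in every state. So (\ref{stop}) with $\zeta=\alpha/2$ bounds the stopped run for all $N$ and $S$.

The stop criterion really can hide the consensus. Consider the first state from which one change can produce it. There the agents disagree on one subject only, and only along connections at two agents or fewer. If $k_{\max}$ is the largest degree, a change occurs within the next $(n+1)N$ steps with probability at most $2(n+1)k_{\max}/S$. So for $S\gg nk_{\max}$ a stopped run almost never shows absolute consensus, even where Theorem~\ref{t1} says that it will come. Jacobmeier's ``dynamic barrier'' \cite{J} already attributed the minor clusters to subjects that are not addressed before the stop. Theorem~\ref{t3} makes this quantitative.

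\section{Conclusion}

Several subjects do not prevent absolute consensus. For $S\gg\ln N$ it sets in sharply at $\eps_c=(O^2-1)/(3O^2)$, whatever the connected network. On the Barab\'asi-Albert network, $\eps>\eps_c$ gives a dominant cluster for all large $N$ and $S$, and $\eps>\lfloor O/2\rfloor/O$ gives absolute consensus. In the latter range the minor clusters of a stopped run hold at most $C(S/n)\ln S$ agents. Up to the logarithm, this bound has the proportionality to $S$ that was seen in the simulations.

Three points remain open. The proofs of Theorems~\ref{t2} and~\ref{t3} need $S$ far larger than $10$. We have not located the thresholds exactly when $N$ is exponentially large in $S$, where we prove only the upper bounds of Theorem~\ref{t2}. And we have no lower bound on the minor clusters that matches Theorem~\ref{t3}.

\begin{thebibliography}{99}
\bibitem{DNAW} Deffuant, G., Neau, D., Amblard, F. and Weisbuch, G., Adv. Complex Syst. 3, 87 (2000).
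\bibitem{SSS} Stauffer, D., Sousa, A. and Schulze, C., J. Artificial Societies and Social Simulation 7, issue 3, paper 7 (2004).
\bibitem{BA} Barab\'asi, A.-L. and Albert, R., Science 286, 509 (1999).
\bibitem{J} Jacobmeier, D., Int. J. Mod. Phys. C 16, 633 (2005); arXiv:cond-mat/0411350.
\bibitem{L} Lanchier, N., ALEA Lat. Am. J. Probab. Math. Stat. 9, 383 (2012).
\bibitem{H} H\"aggstr\"om, O., Acta Appl. Math. 119, 185 (2012).
\bibitem{F} Fortunato, S., Int. J. Mod. Phys. C 15, 1301 (2004).
\bibitem{HH} H\"aggstr\"om, O. and Hirscher, T., Electron. J. Probab. 19, paper 19 (2014).
\bibitem{Hi} Hirscher, T., ALEA Lat. Am. J. Probab. Math. Stat. 11, 409 (2014).
\bibitem{LS} Lanchier, N. and Scarlatos, S., arXiv:1405.1497 (2014).
\bibitem{LLC} Li, G. J., Luo, J. and Chu, W., arXiv:2502.00284 (2025).
\bibitem{LL} Lanchier, N. and Li, H.-L., Electron. Commun. Probab. 25 (2020); arXiv:2005.13141.
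\bibitem{MPS} Mihail, M., Papadimitriou, C. and Saberi, A., J. Comput. Syst. Sci. 72, 239 (2006).
\bibitem{MRSS} McDiarmid, C., Rybarczyk, K., Skerman, F. and Sulkowska, M., arXiv:2601.05953 (2026).
\bibitem{Ho} Hoeffding, W., J. Amer. Statist. Assoc. 58, 13 (1963).
\bibitem{Az} Azuma, K., T\^ohoku Math. J. 19, 357 (1967).
\bibitem{Ha} Harris, T. E., Proc. Cambridge Philos. Soc. 56, 13 (1960).
\bibitem{CT} Crandall, M. G. and Tartar, L., Proc. Amer. Math. Soc. 78, 385 (1980).
\bibitem{P} Proschan, F., Ann. Math. Statist. 36, 1703 (1965).
\bibitem{K} Katona, G. O. H., J. Combin. Theory B 13, 183 (1972).
\end{thebibliography}

\end{document}
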